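\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\width}{width}

\title{A short proof of Tsirelson's exponential bound\\ for splittable random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsirelson proved that the integral of a splittable random field over a
wide box of volume $v$ in $\R^d$ has cumulant generating function at most
$Cv\la^2$ for $|\la|\le 1/(C\log^d v)$. We give a short, self-contained
proof. It treats the whole range of $\la$ at once and reduces the theorem
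to two linear recursions. Separately, we show by an example that this
range has the best possible order in every dimension.
\end{abstract}

\section{The theorem, earlier work, and what is new}

We use the definitions of \cite{II}, writing $X(B)$ for $\int_B X_t\,dt$.
A \emph{box} in $\R^d$ is a product of $d$ compact intervals of positive
length. Its \emph{width} is its shortest side length. A \emph{centered
random field} on $\R^d$ is a family of integrable, mean-zero random
variables $X(B)$, indexed by boxes, which is a.s.\ additive when a box is
cut in two by a hyperplane $x_k=r$. By convention $\R^0$ has exactly one
box, so a field on $\R^0$ is one centered random variable.

A \emph{split} of $X$ is a triple $(X^0,X^-,X^+)$ of fields on a common
probability space, each distributed as $X$, with $X^-$ and $X^+$
independent. For $a<r<b$, its \emph{leak} along $x_1=r$ on the strip
$a\le x_1\le b$ is the centered field on $\R^{d-1}$ given by
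\[
 Y(F)=X^-([a,r]\times F)+X^+([r,b]\times F)-X^0([a,b]\times F).
\]
Leaks along $x_k=r$ are defined in the same way.

\begin{definition}
A family $(X_i)_{i\in I}$ of centered fields on $\R^d$ is \emph{uniformly
splittable} if the following conditions hold (recursively in $d$).
\begin{itemize}
\item[(a)] There are a box $Q$ and $\eps>0$ such that
 $\E e^{\eps|X_i(Q+s)|}\le2$ for all $i\in I$ and $s\in\R^d$.
\item[(b)] If $d\ge1$, one can choose a split of $X_i$ for each $i$ and
 each hyperplane $x_k=r$ so that all the corresponding leaks
 $Y_{k,r,a,b,i}$ ($1\le k\le d$, $a<r<b$, $i\in I$) form a uniformly
 splittable family on $\R^{d-1}$.
\end{itemize}
A single field is \emph{splittable} if it forms such a family by itself.
\end{definition}

\begin{theorem}[{Tsirelson \cite[Theorem 1.5]{II}}]\label{main}
For every uniformly splittable family $(X_i)_{i\in I}$ on $\R^d$, $d\ge1$,
there is $C\in(1,\infty)$ such that
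\[
 \log\E e^{\la X_i(B)}\le C(\vol B)\la^2
\]
for all $i\in I$, all boxes $B$ with $\width B\ge C$, and all $\la\in\R$
with $C|\la|\le(\log\vol B)^{-d}$.
\end{theorem}

\paragraph{Earlier work.}
The proof in \cite{II} uses induction on the dimension and repeated
halving of the longest side, with H\"older's inequality at each halving.
It has two stages. With $v=\vol B$, a first chain of H\"older inequalities
covers $|\la|\le c\,v^{-1/(2d)}\log^{-(d-1)}v$; this requires tracking an
interval of admissible $\la$ from scale to scale. A second chain reduces
larger $\la$ to the first range, at an intermediate scale that depends on
$\la$. Two further inductions on the dimension handle boxes of bounded
size. The one-dimensional precursor is \cite{I}. An abstract version is
given in \cite[Section 3]{IV}, where the argument of \cite{II} is reused.
I know of no other proof.

\paragraph{What is new.}
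Sections \ref{rules} and \ref{proof} give a complete proof of
Theorem~\ref{main} that uses only H\"older's and Jensen's inequalities. It
has no division into ranges of $\la$, no intermediate scale, and only one
induction on the dimension. We keep Tsirelson's geometric steps, trimming
and halving a box, but change the induction hypothesis to a Bernstein-type
bound valid for all boxes, however thin (Theorem~\ref{bern}). The two
parameters of this bound obey separate linear recursions.

The rule for adding such bounds, part (iv) of the Lemma below, is due to
Merlev\`ede, Peligrad and Rio \cite[Lemma 3]{MPR}; see \cite{P} for the
underlying idea of Rio. We include its short proof. Related bounds occur
in \cite[Section 2b]{I}, but with an additional term linear in $|\la|$, so
that two stages are needed there too.

Section \ref{sharp} is independent of the proof. It shows that the factor
$\log^d\vol B$ in Theorem~\ref{main} is necessary, a matter left open in
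\cite[end of Section 1]{II}.

\section{Four elementary rules}\label{rules}

For $\sigma,\tau>0$, write $Z\in\Gamma(\sigma,\tau)$ if $Z$ is a centered
random variable and
\[
 \log\E e^{\la Z}\le\frac{\sigma^2\la^2}{1-\tau|\la|}
 \qquad\text{whenever }\tau|\la|<1 .
\]
This is the usual sub-gamma condition. It depends only on the law of $Z$,
is unchanged by $Z\mapsto-Z$, and becomes weaker as $\sigma$ or $\tau$
increases.

\begin{lemma}
Let $Z,Z_1,Z_2$ be centered random variables.
\begin{itemize}
\item[\rm(i)] If $\E e^{|Z|/M}\le2$ with $M>0$, then $Z\in\Gamma(M,M)$.
\item[\rm(ii)] If $Z_1,Z_2\in\Gamma(\sigma,\tau)$ are independent, then
 $Z_1+Z_2\in\Gamma(\sqrt2\,\sigma,\tau)$.
\item[\rm(iii)] If $Z_1,Z_2$ are independent and
 $Z_1+Z_2\in\Gamma(\sigma,\tau)$, then $Z_1\in\Gamma(\sigma,\tau)$.
\item[\rm(iv)] If $Z_j\in\Gamma(\sigma_j,\tau_j)$ for $j=1,2$, with any
 dependence, then $Z_1+Z_2\in\Gamma(\sigma_1+\sigma_2,\tau_1+\tau_2)$.
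\end{itemize}
\end{lemma}

\begin{proof}
(i) The hypothesis gives $\E|Z|^m\le m!\,M^m$ for $m\ge1$. So for
$M|\la|<1$,
\[
 \log\E e^{\la Z}\le\E e^{\la Z}-1\le\sum_{m\ge2}(M|\la|)^m
 =\frac{M^2\la^2}{1-M|\la|}.
\]

(ii), (iii) By independence,
$\log\E e^{\la(Z_1+Z_2)}=\log\E e^{\la Z_1}+\log\E e^{\la Z_2}$. Both
terms are nonnegative by Jensen's inequality.

(iv) Put $\sigma=\sigma_1+\sigma_2$, and suppose that
$\delta=1-(\tau_1+\tau_2)|\la|$ is positive. The weights
$\theta_j=\tau_j|\la|+\delta\sigma_j/\sigma$ sum to $1$ and satisfy
$\tau_j|\la|/\theta_j<1$. By H\"older's inequality,
\[
 \log\E e^{\la(Z_1+Z_2)}
 \le\sum_{j=1}^2\theta_j\log\E e^{\la Z_j/\theta_j}
 \le\sum_{j=1}^2\frac{\sigma_j^2\la^2}{\theta_j-\tau_j|\la|}
 =\frac{\sigma^2\la^2}{\delta}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix a length $q>0$. For a box $B$ with side lengths $\ell_1,\dots,\ell_d$,
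let $n_k$ be the least nonnegative integer with $\ell_k\le2^{n_k}q$. Call
$n(B)=n_1+\dots+n_d$ the \emph{level} of $B$. It is the number of halvings
needed to make every side at most $q$. The box of $\R^0$ has level $0$.

\begin{theorem}\label{bern}
For every uniformly splittable family $(X_i)_{i\in I}$ on $\R^d$, $d\ge0$,
there are $q,K>0$ such that, for all $i\in I$ and all boxes $B$,
\[
 X_i(B)\in\Gamma\bigl(K2^{n/2},\,K(n+1)^d\bigr),\qquad n=n(B).
\]
\end{theorem}

\begin{proof}
We use induction on $d$. The case $d=0$ is rule (i). Let $d\ge1$, take
$Q,\eps$ from (a), and let $q,K$ be the constants that the induction
hypothesis gives for the family of leaks in (b). Decreasing $q$ can only
raise levels, which weakens the bound. So we may assume $q\le\width Q$.

Suppose that a hyperplane $x_k=r$ cuts a box $P$ into a lower part $P^-$
and an upper part $P^+$, with cross-section $F\subset\R^{d-1}$. The split
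of $X_i$ at this hyperplane gives
\begin{equation}\label{cut}
 X^-(P^-)+X^+(P^+)=X^0(P)+Y(F),
\end{equation}
where $Y$ is one of the leaks. The two terms on the left are independent,
and $X^0,X^-,X^+$ are each distributed as $X_i$. By the induction
hypothesis,
\begin{equation}\label{leak}
 Y(F)\in\Gamma\bigl(K2^{m/2},\,K(m+1)^{d-1}\bigr),\qquad m=n(F).
\end{equation}

\emph{Level $0$: trim.}
Choose $M\ge\max(K,1/\eps)$ so large that both parameters in \eqref{leak}
are at most $M$ whenever $m\le n(Q)$. A box $B$ of level $0$ is contained
in the translate $Q+s$ that has the same lower corner. It is obtained from
$Q+s$ by at most $d$ cuts, each time keeping the lower part, and all the
cross-sections have level at most $n(Q)$.

By (i), $X_i(Q+s)\in\Gamma(M,M)$. If $X_i(P)\in\Gamma(jM,jM)$ before a
cut, then by (iv) the right side of \eqref{cut} lies in
$\Gamma((j+1)M,(j+1)M)$. By (iii), so does $X_i(P^-)$. Hence
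$X_i(B)\in\Gamma(A,A)$, where $A=(d+1)M\ge K$.

\emph{Higher levels: halve.}
Put $\sigma_0=\tau_0=A$ and, for $n\ge1$,
\begin{equation}\label{rec}
 \sigma_n=\sqrt2\,\sigma_{n-1}+A\,2^{(n-n/d)/2},\qquad
 \tau_n=\tau_{n-1}+A\,n^{d-1}.
\end{equation}
We show by induction on $n$ that $X_i(B)\in\Gamma(\sigma_n,\tau_n)$ for
every box $B$ of level $n$. The case $n=0$ was just proved. For $n\ge1$,
choose $k$ with $n_k\ge n/d$ and halve the $k$-th side of $B$. Both halves
have level $n-1$, so by (ii)
\[
 X^-(B^-)+X^+(B^+)\in\Gamma(\sqrt2\,\sigma_{n-1},\tau_{n-1}).
\]
The cross-section has level $m=n-n_k$, so $m\le n-n/d$ and $m+1\le n$. By
\eqref{leak},
\[
 -Y(F)\in\Gamma\bigl(A\,2^{(n-n/d)/2},\,A\,n^{d-1}\bigr).
\]
By \eqref{cut}, these two variables add up to $X^0(B)$. Rule (iv) now
gives $X_i(B)\in\Gamma(\sigma_n,\tau_n)$.

Finally, the solution of \eqref{rec} is
\[
 \sigma_n=A\,2^{n/2}\sum_{j=0}^n2^{-j/(2d)},\qquad
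 \tau_n=A+A\sum_{j=1}^nj^{d-1}\le A(n+1)^d .
\]
So the theorem holds in dimension $d$, with $A/(1-2^{-1/(2d)})$ as the new
$K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $q,K$ from Theorem~\ref{bern}. Let $B$ have volume $v$, level $n$ and
width at least $\max(q,e)$. Then $\log v\ge1$, and $2^{n_k}\le2\ell_k/q$
for each $k$, so $2^n\le(2/q)^dv$. Hence there is a constant $c=c(q,d)$
with
\[
 2^n\le cv,\qquad (n+1)^d\le c\log^dv .
\]
Put $C=\max(q,e,2Kc,2K^2c)$. If $C|\la|\le\log^{-d}v$, then
$K(n+1)^d|\la|\le\frac12$, and Theorem~\ref{bern} gives
\[
 \log\E e^{\la X_i(B)}\le2K^22^n\la^2\le Cv\la^2 .\qedhere
\]
\end{proof}

\begin{remark}
In our notation, the first stage of \cite{II} takes H\"older weights
proportional to $\sigma_1,\sigma_2$. The second stage gives the leak the
smallest admissible weight, of order $\tau_2|\la|$. The weights
$\theta_j$ in rule (iv) combine these two choices, which is why one stage
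suffices.
\end{remark}

\section{Complement: the logarithmic factor is necessary}\label{sharp}

Tsirelson asked whether the logarithmic gap in Theorem~\ref{main} is ``a
phenomenon or a drawback of my approach''. Under the hypotheses of that
theorem it is a phenomenon.

\begin{theorem}\label{example}
For every $d\ge1$ there are a splittable field $X$ on $\R^d$ and cubes
$B_N$ of side $N=2,3,\dots$ such that
\[
 \E e^{\la X(B_N)}=\infty\qquad\text{whenever}\quad
 \la>\frac1{\log^dN}=\frac{d^d}{\log^d\vol B_N}.
\]
\end{theorem}

The construction is modelled on the Kalton--Peck map
$x_j\mapsto x_j\log(\|x\|/|x_j|)$ \cite{KP}. The field is not stationary.
We make no claim about stationary fields, or about the optimal range for
tail asymptotics.

\begin{proof}
\emph{The field.}
Let $B_N=[N^2,N^2+N]^d$ and $D_N=\{N^2+1,\dots,N^2+N\}^d$ for $N\ge2$.
Call the points of $\bigcup_ND_N$ \emph{sites}. When we sum over the sites
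in a box, its sides are read as half-open intervals $(a,b]$. The
\emph{$k$-row} of a site $j\in D_N$ consists of the $N$ sites of $D_N$
that agree with $j$ in all coordinates other than the $k$-th.

Take independent variables $\xi_j$ indexed by the sites. For $j\in D_N$,
let $\xi_j=0$ with probability $1-N^{-d}$, and otherwise let $\xi_j$ have
density $\frac12e^{-|x|}$. Let $L_k(j)$ be the sum of $|\xi|$ over the
$k$-row of $j$, and put
\[
 X(B)=\sum_{j\in B}\xi_j\prod_{k=1}^d\log\frac{L_k(j)}{|\xi_j|}.
\]
Here and below, terms with $\xi_j=0$ are omitted.

\emph{Divergence.}
Let $t\ge1$. The event that $\xi_j\in[t,t+1]$ for all $j\in D_N$ has
probability $c_Ne^{-N^dt}$, where $c_N>0$ does not depend on $t$. On this
event $X(B_N)\ge N^dt\log^d\frac{Nt}{t+1}$. Letting $t\to\infty$ shows
that $\E e^{\la X(B_N)}=\infty$ if $\la\log^dN>1$. It remains to prove
that $X$ is splittable.

\emph{The iterated leaks.}
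Let $\xi,\xi^1,\dots,\xi^d$ be independent copies of the array $\xi$.
Choose $S\subset\{1,\dots,d\}$ and numbers $a_k<r_k<b_k$ for $k\in S$. The
\emph{$k$-th cut} separates $\{x_k\le r_k\}$ from $\{x_k>r_k\}$. For
$k\in S$, define $L'_k(j)$ like $L_k(j)$, but with $\xi^k$ in place of
$\xi$ at the sites that this cut separates from $j$. Put
\[
 h_k(j)=\log\frac{L_k'(j)}{L_k(j)}\quad(k\in S),\qquad
 h_k(j)=\log\frac{L_k(j)}{|\xi_j|}\quad(k\notin S).
\]
For a box $F$ in the coordinates outside $S$, let
\begin{equation}\label{iter}
 Y(F)=\sum_j\xi_j\,h_1(j)\cdots h_d(j),
\end{equation}
where the sum is over the sites with $(j_k)_{k\notin S}\in F$ and
$j_k\in(a_k,b_k]$ for $k\in S$. Let $\mathcal F_m$ be the family of all
these fields with $|S|=d-m$. They are fields on $\R^m$, and
$\mathcal F_d=\{X\}$.

To split $Y\in\mathcal F_m$ along $x_p=r_p$, where $p\notin S$, take an
independent copy of its input $(\xi,(\xi^k)_{k\in S})$, with $\xi^p$ as
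the copy of $\xi$. Let $Y^0=Y$. Compute $Y^-$ from the original input on
$\{j_p\le r_p\}$ and the copy elsewhere. Compute $Y^+$ from the original
input on $\{j_p>r_p\}$ and the copy elsewhere. Then $Y^-$ and $Y^+$ are
independent and distributed as $Y$.

Consider a site $j$ on the side where the input is kept. The variable
$\xi_j$ is unchanged. So is $h_k(j)$ for $k\ne p$, because the $k$-row of
$j$ lies on that side. The factor $h_p(j)$ changes by
$\log(L_p'(j)/L_p(j))$. The leak on $a_p\le x_p\le b_p$ is therefore the
field \eqref{iter} for $S\cup\{p\}$, which belongs to $\mathcal F_{m-1}$.
By induction on $m$, it now suffices to show that the fields \eqref{iter}
are centered and satisfy (a) with the unit cube and a common $\eps$.

\emph{Condition} (a).
Let $F$ be a unit cube, or the box of $\R^0$. All nonzero terms of
\eqref{iter} come from a single nonrandom block $D_N$. Indeed, if
$S=\emptyset$ there is at most one term. If $k\in S$, then $h_k$ vanishes
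on every block not divided by the $k$-th cut, and at most one block is
divided. For $R\subset D_N$ put
\[
 T_R=\sum_{j\in R}\bigl(|\xi_j|+|\xi^1_j|+\dots+|\xi^d_j|\bigr),
 \qquad T=T_{D_N}.
\]

Fix $k$ and a $k$-row $R\subset D_N$. The sites of $R$ that occur in
\eqref{iter} form at most two groups: a single site if $k\notin S$, and
those on each side of the $k$-th cut if $k\in S$. Let $u>0$ be the sum of
$|\xi_j|$ over a nonempty group. For $j$ in this group, $h_k(j)$ is the
logarithm of a ratio of two numbers in $[u,T_R]$. Since $y^d\le d!\,e^y$
for $y\ge0$, the sum of $|\xi_j|\,|h_k(j)|^d$ over the group is at most
\[
 u\log^d(T_R/u)\le d!\,T_R .
\]
Sum over groups and rows, and use the inequality of arithmetic and
geometric means. With $j$ running over the terms of \eqref{iter} in $D_N$,
we get
\[
 |Y(F)|\le\sum_j|\xi_j\,h_1(j)\cdots h_d(j)|
 \le\frac1d\sum_{k=1}^d\sum_j|\xi_j|\,|h_k(j)|^d\le2\,d!\,T .
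\]
Now $\E e^{T/2}=(1+N^{-d})^{(d+1)N^d}\le e^{d+1}$, so
$\E e^{T/(4(d+1))}\le e^{1/2}<2$ by Jensen's inequality. Thus (a) holds
with $\eps=1/(8\,(d+1)!)$. The same bound shows that every term of
\eqref{iter} is integrable. Each term is odd under $\xi\mapsto-\xi$, so
the fields are centered.
\end{proof}

\end{document}
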